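\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAp}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\title{Explicit Sectorial Hypersurfaces in Symmetric Products of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai showed that disjoint arcs on an open surface give rise to a decomposition of its second symmetric product into Liouville sectors. We give a short proof in which the hypersurfaces are defined by a formula. Each arc is a fiber of a circle-valued function on the surface. Adding the values of this function at two points gives a function on the symmetric product, and the hypersurface is one of its level sets. The sectorial conditions then reduce to Poisson brackets computed on the surface. We also construct the required Stein structure, including its behavior at infinity.
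\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's homological mirror symmetry conjecture \cite{Kon} compares Fukaya categories with categories of coherent sheaves. Sheaves can be glued from local data, so one would like to compute Fukaya categories by cutting and gluing as well. Ganatra, Pardon and Shende \cite{GPS1,GPS2} made this possible for wrapped Fukaya categories. Their pieces are called Liouville sectors, and the cuts are made along sectorial hypersurfaces.

Symmetric products of surfaces are natural spaces on which to use this method. They are the setting of Heegaard Floer homology \cite{OS}, and Auroux \cite{Aur} related their Fukaya categories to its bordered version. A surface is cut into sectors by arcs, and Dai \cite{Dai} proved that such cuts carry over to the second symmetric product. The purpose of this paper is to give a simpler proof of that theorem.

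Throughout, surfaces are oriented, of finite type and without compact components, and collections of arcs are finite. These conventions are implicit in the notions of a Stein structure, a Liouville manifold and a sectorial collection.

\begin{theoremA}[Dai]
Let $\gamma_1,\dots,\gamma_n$ be disjoint properly embedded arcs in a surface $\Sigma$. There are Stein structures on $\Sigma$ and on $\Sym^2(\Sigma)$, and a sectorial collection of smooth hypersurfaces $H_1,\dots,H_n\subset\Sym^2(\Sigma)$, one for each arc. They cut $\Sym^2(\Sigma)$ into Liouville sectors with corners, one for each unordered pair of (possibly equal) components of $\Sigma-\bigcup\gamma_i$.
\end{theoremA}

The obvious candidate for $H_i$ is the set of pairs meeting $\gamma_i$, but this set is singular where both points lie on $\gamma_i$. Instead, we take a map $\theta_i\colon\Sigma\to\R/2\Z$ which equals $0$ on $\gamma_i$, goes once around the circle across a band about $\gamma_i$, and equals $1$ outside the band. We then set
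\begin{equation}\label{eq:intro}
H_i=\bigl\{\{p,q\}\;:\;\theta_i(p)+\theta_i(q)=1\bigr\}.
\end{equation}
When $q$ is outside the band, this equation says that $p\in\gamma_i$.

Two facts make \eqref{eq:intro} work. First, we choose the Stein potential to be $y^2/2$ in the bands, so that the Liouville flow preserves $\theta_i$. Second, the two points of a pair in $H_i$ can come close together only where $\theta_i$ is near $\pm\frac12$, and we take $\theta_i$ to be linear there. Near the diagonal, \eqref{eq:intro} is therefore a linear condition on the center of mass, which is not affected by smoothing the symplectic form.

There are two earlier constructions. Dai uses a potential with a saddle on each arc and defines $H_i$ by stable manifolds. This requires following the gradient flow through the smoothed diagonal, proving that the asymptotics of the flow depend smoothly on the initial point, and transporting the auxiliary functions back along the flow. None of these steps occurs here. Shende and Zhou \cite{SZ} construct sectorial covers of all symmetric powers, using a system of clustering rules and center of mass functions. As they point out, their cover of $\Sym^2(\Sigma)$ differs from Dai's, since it has a triple intersection. We share their basic idea, which is to regard a band as a cotangent bundle, split off a cotangent factor near the diagonal, and pull hypersurfaces back from the base. The coordinates that we use near the diagonal are Dai's. Our contribution is the formula \eqref{eq:intro}, together with a similar formula for the conjugate functions $I_i$. They apply to all arcs at once, separating or not, and need no clustering or patching.

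The remaining tools are classical. We build the surface from strips as in the theory of Strebel differentials \cite{MP}. We smooth potentials by a regularized maximum, following Richberg \cite{Ric} and Varouchas \cite{Var}; Perutz \cite{Per} applied this method to symmetric products. We prove the special cases that we need.

Dai also states the theorem for a prescribed potential with quadratic saddles \cite[Theorem 5.1]{Dai}. This form follows from our construction by a deformation.

\begin{theoremAp}
Let $(\Sigma,\varphi)$ be a Riemann surface with a quadratic Stein structure, with saddles $s_i$ and minima $m_a$. The Liouville manifold $\Sym^2(\Sigma)$ obtained by smoothing $\varphi(p)+\varphi(q)$ has a sectorial collection of hypersurfaces $H_{s_i}$ which cuts it into sectors with corners $U_{m_a,m_b}$.
\end{theoremAp}

Section 2 recalls the definitions. Section 3 contains the calculations near the diagonal, and Section 4 uses them to construct the Stein structures. Theorem A is proved in Section 5, and Theorem A$'$ is deduced in Section 6.

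\section{Sector theory}

We write $d^c\Phi=-d\Phi\circ J$. A strictly plurisubharmonic function $\Phi$ determines a Liouville form $\lambda=d^c\Phi$ and a K\"ahler form $\omega=d\lambda$. The Liouville vector field $Z$, defined by $\iota_Z\omega=\lambda$, is the gradient of $\Phi$. A \emph{Stein structure} is a complex structure together with an exhausting function $\Phi$ of this kind. If $Z$ is complete and its zero set is compact, the result is a \emph{Liouville manifold}, namely the completion of any large sublevel set of $\Phi$. Poisson brackets are normalized so that $\{x,y\}=1$ for $\omega=dx\wedge dy$.

\begin{defn}[{\cite[Section 12]{GPS2}}]
Let $H_1,\dots,H_n$ be properly embedded hypersurfaces in a Liouville manifold, to which $Z$ is tangent near infinity. Let $C_i$ be the characteristic foliation of $H_i$. The collection is \emph{sectorial} if the $C_i$ are $\omega$-orthogonal over the intersections, and there are functions $I_i$, defined on neighborhoods of the $H_i$ that are $Z$-invariant near infinity, such that $ZI_i=I_i$ near infinity and
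\[
dI_i|_{C_i}\neq0,\qquad dI_i|_{C_j}=0\quad(i\ne j),\qquad \{I_i,I_j\}=0 .
\]
A \emph{Liouville sector with corners} is a Liouville manifold with corners whose boundary faces satisfy these conditions. In particular, cutting along a sectorial collection produces Liouville sectors with corners.
\end{defn}

We will verify the definition in the following form.

\begin{lemma}\label{lem:criterion}
Let $f_1,\dots,f_n$ be continuous maps from a Liouville manifold to $\R/2\Z$, and let $O_i=f_i^{-1}\bigl((\frac34,\frac54)\bigr)$. Suppose that $f_i$ is smooth on $O_i$, and that there are smooth functions $I_i\colon O_i\to\R$ with
\begin{align}
&Zf_i=0,\qquad ZI_i=I_i,\qquad \{f_i,I_i\}>0 &&\text{on } O_i,\label{eq:one}\\
&\{f_i,f_j\}=\{f_i,I_j\}=\{I_i,I_j\}=0 &&\text{on } O_i\cap O_j,\ i\neq j.\label{eq:two}
\end{align}
Then the sets $H_i=f_i^{-1}(1)$ are smooth, mutually transverse hypersurfaces and form a sectorial collection.
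\end{lemma}

\begin{proof}
The matrix $\{f_i,I_j\}$ is diagonal and invertible, which gives smoothness and transversality. Since $Zf_i=0$, the flow of $Z$ preserves $H_i$ and $O_i$. The foliation $C_i$ is spanned by the Hamiltonian vector field of $f_i$, so the remaining conditions are the stated brackets.
\end{proof}

\section{The local model}

Let $\varphi$ be a smooth strictly subharmonic function on a Riemann surface $\Sigma$. Let $\Delta\subset\Sym^2(\Sigma)$ be the diagonal, and set
\[
S(\{p,q\})=\varphi(p)+\varphi(q).
\]
This function is continuous. Off $\Delta$ it is smooth and strictly plurisubharmonic, and locally it defines the product Liouville structure.

A holomorphic coordinate $z=x+iy$ on $\Sigma$ gives holomorphic coordinates
\[
\zeta=X+iY=\frac{z_1+z_2}{2},\qquad w=\frac{(z_1-z_2)^2}{4}
\]
on $\Sym^2(\Sigma)$, in which $\Delta=\{w=0\}$. In the Taylor expansion of $\varphi(\zeta+\sqrt w)+\varphi(\zeta-\sqrt w)$ the odd terms cancel, so
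\begin{equation}\label{eq:taylor}
S=2\varphi(\zeta)+2\re\bigl(\varphi_{zz}(\zeta)w\bigr)+2\varphi_{z\bar z}(\zeta)|w|+O(|w|^2).
\end{equation}

\subsection{The flat model}

For $\varphi=y^2/2$ we have $\omega=dx\wedge dy$ and $Z=y\partial_y$ on the surface, and
\[
S=Y^2-\tfrac12\re w+\tfrac12|w| .
\]
Our smoothing will change only the dependence on $w$. For any potential of the form $\Phi=Y^2+\psi(w)$, with $\psi$ strictly subharmonic, we have $\lambda=-2Y\,dX+d^c\psi$. Hence
\begin{equation}\label{eq:model}
\omega=2\,dX\wedge dY+dd^c\psi,\qquad Z=Y\partial_Y+Z_\psi,
\end{equation}
where $Z_\psi$ is the Liouville vector field of $\psi$ in the $w$-plane.

\subsection{Smoothing}

Given $\delta>0$, choose a smooth convex function $\mu$ with $\mu(t)=2\delta$ for $t\le\delta$ and $\mu(t)=t$ for $t\ge3\delta$. Then $0\le\mu'\le1$, and $t\le\mu(t)\le t+2\delta$ for $t\geq0$. Define the regularized maximum
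\[
u\vee_\delta h=h+\mu(u-h).
\]
It equals $u$ wherever $u-h\ge3\delta$.

\begin{lemma}\label{lem:max}
Let $h$ be smooth and strictly plurisubharmonic. Let $u$ be continuous, and suppose that $u$ is smooth and strictly plurisubharmonic outside a closed set on which $u=h$. Then $u\vee_\delta h$ is smooth and strictly plurisubharmonic.
\end{lemma}

\begin{proof}
Near the closed set the function is $h+2\delta$. Elsewhere
\[
dd^c(u\vee_\delta h)=\mu'\,dd^cu+(1-\mu')\,dd^ch+\mu''\,d(u-h)\wedge d^c(u-h)>0. \qedhere
\]
\end{proof}

To apply this with $u=S$ we need a smooth comparison function. For a coordinate $z$ and a constant $A>0$, define near $\Delta$
\[
G_z=2\varphi(\zeta)+2\re\bigl(\varphi_{zz}(\zeta)w\bigr)+A|w|^2 .
\]

\begin{lemma}\label{lem:G}
Let $G$ be a function near $\Delta$ which is locally a finite sum $\sum\chi_kG_{z_k}$, where the $\chi_k\geq0$ are smooth, independent of $A$, and add up to $1$. Let $K\subset\Delta$ be compact. For $A$ large, $K$ has a neighborhood on which $G$ is strictly plurisubharmonic and $S\ge G$, with equality exactly on $\Delta$.
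\end{lemma}

\begin{proof}
On $\Delta\cong\Sigma$ we have $G=S=2\varphi$, so the Levi form of $G$ is positive on $T\Delta$. At a point of $\Delta$, this Levi form is the sum of a form independent of $A$ and the form $A\sum\chi_k|dw_k|^2$. The latter is nonnegative, with kernel exactly $T\Delta$. So for $A$ large the Levi form is positive along $K$, and hence near $K$. Finally, \eqref{eq:taylor} gives
\[
S-G=\sum\chi_k\bigl(2\varphi_{z_k\bar z_k}(\zeta_k)|w_k|+O(|w_k|^2)\bigr),
\]
which is positive near $K$ and off $\Delta$.
\end{proof}

\section{Existence of a flat Stein structure}

\begin{defn}
A \emph{flat band} about an arc $\gamma$ is an open set $B\subset\Sigma$ with a holomorphic coordinate $z$ identifying it with $\{|x|<2\}\subset\C$, such that $\gamma=\{x=0\}$ and $\varphi=y^2/2$ on $B$ up to an additive constant.
\end{defn}

\begin{proposition}\label{prop:stein}
Let $\gamma_1,\dots,\gamma_n$ be disjoint properly embedded arcs in $\Sigma$. There are Stein structures $\varphi$ on $\Sigma$ and $\Phi$ on $\Sym^2(\Sigma)$ making both spaces Liouville manifolds, disjoint flat bands $B_i$ about the $\gamma_i$, and an open neighborhood $N$ of $\Delta$, with the following properties.
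\begin{enumerate}[(a)]
\item $\Phi=S$ near the complement of $N$.
\item Suppose that a pair in $N$ has a point in $\{|x|<1\}\subset B_i$. Then both of its points lie in $B_i$, they satisfy $|z_1-z_2|<\frac14$, and near this pair $\Phi$ has the form $Y^2+\psi(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the surface.} Add further arcs until $\Sigma$ is cut into ideal polygons. To model an ideal $k$-gon, take $k$ copies of the strip $\{0\le x\le3\}$ in cyclic order. Glue the ray $\{x=0,\,y\ge0\}$ of each copy to the ray $\{x=0,\,y\le0\}$ of the next by $z\mapsto-z$. The origins become a single point $v$, which we call a vertex, and there is a holomorphic coordinate $t$ at $v$ with $t^k=z^2$. Now reassemble $\Sigma$ by gluing the sides $\{x=3\}$ in pairs by $z\mapsto6-z$.

This gives $\Sigma$ a complex structure and a metric $|dz|$ which is Euclidean away from the vertices. Let $d$ be its distance function and $D_v(\rho)$ the disc of radius $\rho$ about $v$. All transition maps have the form $z\mapsto\pm z+c$ with $c$ real. Thus $u=y^2/2$ is a well defined exhausting function, smooth and strictly subharmonic away from the vertices.

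Near a vertex, $u=\frac14|t|^k-\frac14\re t^k$. Put $h=\eta|t|^2-\frac14\re t^k$, with $\eta>0$ so small that $u>h$ on $\partial D_v(\frac14)$. For small $\delta$, the function $u\vee_\delta h$ equals $u$ near this circle. Let $\varphi$ be $u\vee_\delta h$ on each $D_v(\frac14)$, and $u$ elsewhere. By Lemma \ref{lem:max}, $\varphi$ is smooth and strictly subharmonic. The points at distance less than $2$ from $\gamma_i$ form a flat band $B_i$, and these bands are disjoint.

\smallskip
\emph{Step 2: the symmetric product.} Let $N_r=\{\{p,q\}: d(p,q)<r\}$. A pair in $N_{1/4}$ which lies in no $\Sym^2D_v(\frac34)$ is contained in a Euclidean disc on which $\varphi=y^2/2$. There $G_z$ is the function
\[
G_\flat=Y^2-\tfrac12\re w+A|w|^2,
\]
which is unchanged by $z\mapsto\pm z+c$. Choose smooth functions $\chi_v$ with values in $[0,1]$, compactly supported in $\Sym^2D_v(1)$ and equal to $1$ on $\Sym^2D_v(\frac34)$. With $t_v$ the coordinate at $v$, define on $N_{1/4}$
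\[
G=\sum_v\chi_vG_{t_v}+\Bigl(1-\sum_v\chi_v\Bigr)G_\flat .
\]

Fix $A$ by applying Lemma \ref{lem:G} to the compact part of $\Delta$ lying in the supports of the $\chi_v$. Outside these supports, $G=G_\flat$ is strictly plurisubharmonic and
\[
S-G=\tfrac12|w|-A|w|^2,\qquad |w|=\tfrac14\,d(p,q)^2 .
\]
Hence there are $r<\frac14$ and a new $\delta>0$ such that $G$ is strictly plurisubharmonic on $N_r$, $S\geq G$ on $N_r$, and $S-G\ge3\delta$ on $N_r-N_{r/2}$. Set $N=N_r$ and
\begin{equation}\label{eq:Phi}
\Phi=S\vee_\delta G\ \text{ on }N,\qquad \Phi=S\ \text{ outside }N_{r/2}.
\end{equation}
By Lemma \ref{lem:max}, $\Phi$ is smooth and strictly plurisubharmonic. It is exhausting because $\Phi\ge S$. On the part of $N$ outside the supports of the $\chi_v$, it equals $Y^2+\psi(w)$ with
\[
\psi(w)=-\tfrac12\re w+A|w|^2+\mu\bigl(\tfrac12|w|-A|w|^2\bigr).
\]
This proves (a) and (b).

\smallskip
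\emph{Step 3: behavior at infinity.} The function $Z\varphi-2\varphi$ on $\Sigma$ has compact support. It follows that $Z\Phi-2\Phi$ is bounded outside $N_{r/2}$. On the part of $\overline{N_{r/2}}$ outside the supports of the $\chi_v$, formula \eqref{eq:model} gives $Z\Phi-2\Phi=Z_\psi\psi-2\psi$, a continuous function of $w$ on a compact disc. What remains of $\Sym^2(\Sigma)$ is relatively compact. Therefore
\[
0\le Z\Phi=2\Phi+O(1)
\]
everywhere. Since $\Phi$ is exhausting, $Z$ is complete and has compact zero set. The same reasoning applies to $\varphi$ on $\Sigma$.
\end{proof}

\section{Construction of the sectorial decomposition}

\subsection{Statement and notation}

Fix the data of Proposition \ref{prop:stein}. Choose a smooth odd function $\theta\colon\R\to[-1,1]$ with
\[
\theta(x)=x\ \text{ for }|x|\le\tfrac34,\qquad \theta'(x)>0\ \text{ for }|x|<1,\qquad\theta(x)=1\ \text{ for }x\ge1 .
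\]
Define smooth maps $\theta_i\colon\Sigma\to\R/2\Z$ and $\kappa_i\colon\Sigma\to\R$ by
\[
(\theta_i,\kappa_i)=\bigl(\theta(x),\,\theta'(x)\,y\bigr)\ \text{ on }B_i,\qquad(\theta_i,\kappa_i)=(1,0)\ \text{ outside }B_i .
\]
On $\Sym^2(\Sigma)$, set
\[
f_i=\theta_i(p)+\theta_i(q),\qquad I_i=\kappa_i(p)+\kappa_i(q),\qquad H_i=f_i^{-1}(1).
\]
Figure \ref{fig:H} shows the part of $H_i$ where both points lie in $B_i$. Denote the components of $\Sigma-\bigcup\gamma_i$ by $\Sigma_a$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray] (-2,-2) rectangle (2,2);
\draw[gray,dashed] (-2,-2)--(2,2);
\foreach \e in {0,180}{
\begin{scope}[rotate=\e]
\draw[very thick] (0,2)--(0,1.1) .. controls (0,0.97) and (0.1,0.9) .. (0.25,0.75)
 --(0.75,0.25) .. controls (0.9,0.1) and (0.97,0) .. (1.1,0)--(2,0);
\end{scope}}
\node at (1.45,0.75) {$++$};
\node at (-1.45,-0.75) {$--$};
\node at (-1,1) {$-+$};
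\node at (1,-1) {$-+$};
\node[below] at (0,-2) {$x_1$};
\node[left] at (-2,0) {$x_2$};
\end{tikzpicture}
\caption{The curves $\theta(x_1)+\theta(x_2)=\pm1$. They are straight where they cross $x_1=x_2$.}
\label{fig:H}
\end{figure}

Theorem A is a consequence of Proposition \ref{prop:stein} and the following statement.

\begin{theorem}\label{thm:main}
The $H_i$ form a sectorial collection of smooth hypersurfaces. Outside $\Sym^2(B_i)$, the hypersurface $H_i$ is the set of pairs meeting $\gamma_i$. We have $H_i\cap H_j=\gamma_i\times\gamma_j$ for $i\neq j$, and there are no triple intersections. Cutting along the $H_i$ gives one connected Liouville sector with corners $U_{a,b}$ for each unordered pair $\{a,b\}$, where $a=b$ is allowed.
\end{theorem}

\subsection{Proof of the theorem}

We check the hypotheses of Lemma \ref{lem:criterion}. A pair in $O_i$ has at least one point in $\{|x|<1\}\subset B_i$, since otherwise $f_i=1+1=0$ in $\R/2\Z$.

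\medskip
\emph{Away from the diagonal.} In the bands $\omega=dx\wedge dy$ and $Z=y\partial_y$, so on $\Sigma$ we have
\[
Z\theta_i=0,\qquad Z\kappa_i=\kappa_i,\qquad\{\theta_i,\kappa_i\}=\theta'(x)^2 ,
\]
where the last function is extended by zero outside $B_i$. Brackets between functions with different indices vanish, because the bands are disjoint. By (a), near the complement of $N$ the Liouville structure of $\Sym^2(\Sigma)$ is locally the product one. We may therefore add these identities over the two points. This gives \eqref{eq:one} and \eqref{eq:two} outside $N$. The bracket $\{f_i,I_i\}$ is positive on $O_i-N$ because one of the points has $|x|<1$.

\medskip
\emph{Near the diagonal.} Consider a pair in $O_i\cap N$. By (b), both points lie in $B_i$ and $|x_1-x_2|<\frac14$. In particular $O_i\cap O_j\cap N$ is empty for $j\ne i$, so only \eqref{eq:one} needs to be checked.

The real number $\theta(x_1)+\theta(x_2)$ lies in $[-2,2]$, so its absolute value lies in $(\frac34,\frac54)$. If $x_1\ge\frac34$, then $x_2>\frac12$ and the sum exceeds $\frac54$, which is impossible. By symmetry, $|x_1|$ and $|x_2|$ are both less than $\frac34$, where $\theta$ is linear. Thus
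\[
f_i=2X,\qquad I_i=2Y\qquad\text{on }O_i\cap N .
\]
These functions are smooth. By (b) and \eqref{eq:model}, they satisfy $Zf_i=0$, $ZI_i=I_i$ and $\{f_i,I_i\}=2$. Hence the collection is sectorial.

\medskip
\emph{The corners and the pieces.} If $q\notin B_i$, then $f_i=1$ is equivalent to $p\in\gamma_i$. A pair in $H_i$ has a point in $B_i$, and the bands are disjoint. The assertions about $H_i$ and its intersections follow.

It remains to list the components of the complement of $\bigcup H_i$. Give each pair in this complement a label as follows. If the two points do not lie in a common band, then neither is on an arc, and we use the components $\Sigma_a,\Sigma_b$ containing them. If both lie in $B_i$, let $a_-$ and $a_+$ be the components to the left and right of $\gamma_i$, and put $\sigma=\theta(x_1)+\theta(x_2)\in\R$. Use the label
\[
\{a_-,a_-\}\ \text{ if }\sigma<-1,\qquad\{a_-,a_+\}\ \text{ if }|\sigma|<1,\qquad\{a_+,a_+\}\ \text{ if }\sigma>1 .
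\]
When one of the points has $|x|\ge1$, this is again the pair of components containing the points. So the label is locally constant.

Let $\Sigma_a^\circ$ be the connected surface obtained from $\Sigma_a$ by deleting the strips $\{|x|<1\}$. The pairs with one point in $\Sigma_a^\circ$ and the other in $\Sigma_b^\circ$ form a nonempty connected set with label $\{a,b\}$. Every labeled pair can be moved horizontally into such a set without meeting $\bigcup H_i$. Indeed, if the points are not in a common band, push each away from its arc. If they are, move $(\theta(x_1),\theta(x_2))$ along a segment to a corner of $[-1,1]^2$ lying in the same region of the complement of the lines $\sigma=\pm1$. Thus each label belongs to exactly one component. \qed

\begin{remark}
If $\Sigma$ is allowed boundary components homeomorphic to $\R$, attach a half-plane along each one and count these lines among the arcs. The pieces whose labels come from the original surface give the corresponding decomposition.
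\end{remark}

\begin{remark}
The argument near the diagonal is special to two points. In a larger configuration, two points can collide where $\theta$ is not linear while a third keeps the sum equal to $1$. For higher symmetric powers we refer to \cite{SZ}.
\end{remark}

\section{Quadratic Stein structures}

We use the following standard consequence of Moser's argument \cite[Proposition 11.8]{CE}.

\begin{lemma}\label{lem:moser}
Let $(W_\tau,\lambda_\tau)$, $0\le\tau\le1$, be a smooth family of compact Liouville domains. There is a diffeomorphism $F\colon\widehat W_0\to\widehat W_1$ of the completions such that $F^*\lambda_1-\lambda_0$ is exact and vanishes outside a compact set.
\end{lemma}

Such a map is symplectic and matches the Liouville vector fields near infinity. It therefore pulls back sectorial collections to sectorial collections.

\begin{remark}
The potentials in Proposition \ref{prop:stein} are not Morse. Their critical sets are compact, so small compactly supported perturbations make them Morse. By Lemma \ref{lem:moser}, Theorem A also holds for the perturbed potentials.
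\end{remark}

\begin{defn}[following {\cite[Sections 3--5]{Dai}}]
A \emph{quadratic Stein structure} on a Riemann surface $\Sigma$ is an exhausting strictly subharmonic Morse function $\varphi$ with finitely many critical points, whose saddles $s_i$ lie in disjoint holomorphic strips $\{|x|<\epsilon\}$ on which
\[
\varphi=\varphi(s_i)+\tfrac12\bigl(\alpha_iy^2-(\alpha_i-1)x^2\bigr),\qquad\alpha_i>1 .
\]
\end{defn}

The arc $\gamma_i=\{x=0\}$ consists of the points which descend to $s_i$ under the gradient flow. Hence the components $\Sigma_a$ of $\Sigma-\bigcup\gamma_i$ are the basins of the minima $m_a$. In Theorem A$'$, the Liouville manifold $\Sym^2(\Sigma)$ is obtained by smoothing $S$ near $\Delta$ and completing a large sublevel set. We use the smoothing \eqref{eq:Phi}. Near the arcs it alters only the term $|w|$ in \eqref{eq:taylor}, as in Dai's local model. The proof below also shows that the completion is diffeomorphic to $\Sym^2(\Sigma)$.

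\begin{proof}[Proof of Theorem A$'$]
\emph{Step 1: flattening the saddles.} Let $\beta(x)\in[0,1]$ be a cutoff function, equal to $1$ near $0$ and supported in $|x|<\epsilon/2$. Let $g=\frac12(\alpha_i-1)x^2\beta(x)$ on the $i$th strip, and $g=0$ elsewhere. Then
\[
g''=(\alpha_i-1)\bigl(\beta+2x\beta'+\tfrac12x^2\beta''\bigr).
\]
Taking $\beta$ to be a slowly varying function of $\log|x|$, we can ensure that $g''>-1$. The functions $\varphi_\tau=\varphi+\tau g$, for $0\le\tau\le1$, are then strictly subharmonic, and $\varphi_1=\varphi(s_i)+\frac12\alpha_iy^2$ near $\gamma_i$. Multiplying the potentials by a constant does not affect the theorem. After doing so and rescaling the strip coordinates, we may assume that $\varphi_1$ has disjoint flat bands $B_i$ about the $\gamma_i$. Define $f_i$ and $I_i$ as in Section 5, and let $S_\tau=\varphi_\tau(p)+\varphi_\tau(q)$.

\smallskip
\emph{Step 2: an outward vector field.} Let $\xi$ be the Liouville vector field of $\varphi_1$. Off the support of $g$, we have $\xi\varphi_\tau>0$ except at critical points of $\varphi$. On the support of $g$, we have $\xi\varphi_\tau\to+\infty$ uniformly as $|y|\to\infty$. So $\xi\varphi_\tau>0$ for all $\tau$ outside some compact set $L\subset\Sigma$.

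We define local vector fields on the complement of $\Sym^2(L)$. Off $\Delta$, move one point lying outside $L$ along $\xi$ and keep the other fixed. Near $\{p,p\}$, translate both points by the constant vector $\xi(p)$ in a chart, using the band coordinate if $p\in B_i$. On small enough neighborhoods these fields increase every $S_\tau$. They also preserve every $f_i$, since $\xi$ is vertical in the bands. A partition of unity combines them into a vector field $V$ tangent to $\Delta$, with $VS_\tau>0$ and $Vf_i=0$.

\smallskip
\emph{Step 3: a family of domains.} Choose $C$ with $S_\tau<C-1$ on $\Sym^2(L)$ for all $\tau$, and let $K=\{S_0\le C+1\}$. Build comparison functions $G_\tau$ for the $\varphi_\tau$ from one partition of unity, using only the strip coordinates over the closures of the $B_i$ and the support of $g$. Define $N_r$ using any complete metric. By compactness of $K\times[0,1]$, Lemma \ref{lem:G} provides constants $A$, $r$ and $\delta<\frac12$ for which \eqref{eq:Phi} defines a smooth family of strictly plurisubharmonic functions $\Phi_\tau$ near $K$. They satisfy $S_0\le S_\tau\le\Phi_\tau\le S_\tau+2\delta$.

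Along $\Delta$ we have $VG_\tau=VS_\tau>0$. On $N$ we have $d\Phi_\tau=\mu'\,dS_\tau+(1-\mu')\,dG_\tau$. So if $r$ is small, $V\Phi_\tau>0$ on $K\cap\{S_\tau\ge C-1\}$, which contains $K\cap\{\Phi_\tau\ge C\}$. The sets $W_\tau=K\cap\{\Phi_\tau\le C\}$ therefore form a smooth family of Liouville domains in the interior of $K$. The flow lines of $V$ identify each completion $\widehat W_\tau$ with $\Sym^2(\Sigma)$. The Liouville manifold in the theorem is $\widehat W_0$.

\smallskip
\emph{Step 4: the hypersurfaces.} For small $r$, the potential $\Phi_1$ satisfies (a) and (b) of Proposition \ref{prop:stein} near $W_1$. The calculation in Section 5 is local, so \eqref{eq:one} and \eqref{eq:two} hold there. Extend $f_i$ and $I_i$ over the cylindrical end of $\widehat W_1$ by $Zf_i=0$ and $ZI_i=I_i$. The bracket relations persist by homogeneity, and Lemma \ref{lem:criterion} gives a sectorial collection in $\widehat W_1$. Since $Vf_i=0$, flowing backward along $V$ retracts each piece $U_{a,b}$ of Theorem \ref{thm:main} onto its intersection with $W_1$. So the pieces of $\widehat W_1$ are again indexed by the unordered pairs $\{a,b\}$. Pulling back to $\widehat W_0$ by Lemma \ref{lem:moser} gives the hypersurfaces $H_{s_i}$ and the sectors $U_{m_a,m_b}$.
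\end{proof}

\end{document}
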